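\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
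\DeclareMathOperator{\ord}{ord}

\title[Cyclic Covers and Toric Degenerations]{Cyclic Covers and the Unwinding of \\ Toric Degenerations of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J33; Secondary 14B07, 14M15, 14M25.}

\begin{document}

\begin{abstract}
The Greene--Plesser quotient of projective space has an analogue $X_P/G$ for every Gorenstein toric Fano variety $X_P$. When $X_P$ is the Gelfand--Cetlin degeneration of a Grassmannian, Coates, Doran and Kalashnikov connected $X_P/G$ to a singular quotient of the Grassmannian. We show that $X_P/G$ deforms flatly to a Fano manifold, namely a cyclic cover of the Grassmannian branched along a Calabi--Yau hypersurface, and that this smoothing is unique up to deformation. For the flag variety $\Fl(n_1,\dots,n_l;n)$ we prove that $X_P/G$ is smoothable if and only if $n_{i+1}-n_{i-1}$ does not depend on $i$. A version of the smoothing exists for every toric degeneration of a Fano manifold with a smooth anticanonical divisor. We also extend the family of Coates, Doran and Kalashnikov to all rational homogeneous spaces.
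\end{abstract}

\maketitle

\section*{Introduction}

The mirror of a Calabi--Yau hypersurface in $\PP^{n-1}$ lives in the quotient of $\PP^{n-1}$ by the Greene--Plesser group $(\ZZ/n\ZZ)^{n-2}$ \cite{GP}. This quotient is the hypersurface $w^n=x_1\cdots x_n$ in $\PP^n$ (see \cite{Bat}), so it deforms to a Fano manifold. This paper asks what happens when projective space is replaced by a flag variety.

Coates, Doran and Kalashnikov \cite{CDK} found the appropriate quotient. Let $P$ be a reflexive polytope and $X_P$ the toric variety of its spanning fan. The \emph{primitive dual} $Q$ of $P$ is the dual polytope $P^\vee$, regarded in the lattice generated by its vertices. The Batyrev--Borisov dual of $X_Q$ is a quotient
\[ Y_P:=X_{Q^\vee}=X_P/G \]
by a finite subgroup $G$ of the torus. For $X_P=\PP^{n-1}$ this is the Greene--Plesser quotient.

The main theorem of \cite{CDK} concerns the Gelfand--Cetlin degeneration $X_P$ of the Grassmannian $\Gr(n,r)$. It places $Y_P$ in a family whose general fibre is $\Gr(n,r)/H_{n,r}$, where
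\[ H_{n,r}=\Big\{(\zeta_1,\dots,\zeta_n) : \zeta_i^n=1,\ \big(\textstyle\prod\zeta_i\big)^r=1\Big\}\big/\text{scalars}. \]
This is a smoothing in a weak sense. For $2\le r\le n-2$ the general fibre is singular, and the special fibre is $Y_P$ only after it is given its reduced structure (see \S\ref{sec:quotients}).

We use the word in its strict sense. A \emph{smoothing} of a projective variety $Y$ is a flat projective family over a smooth connected curve, with smooth general fibre, that has $Y$ as a scheme-theoretic fibre. We say that $Y$ \emph{smooths to} each smooth fibre. Our main result decides, for every partial flag variety, whether $Y_P$ has a smoothing. Fix $0=n_0<n_1<\dots<n_l<n_{l+1}=n$ and put $a_i=n_{i+1}-n_{i-1}$ for $1\le i\le l$.

\begin{thm}[Corollary \ref{cor:exist}, Theorems \ref{thm:unobs} and \ref{thm:nonsmooth}]\label{thm:intro1}
Let $X_P$ be the Gelfand--Cetlin degeneration of $X=\Fl(n_1,\dots,n_l;n)$. Then $Y_P$ is smoothable if and only if $a_1=\dots=a_l$. If these numbers are all equal to $a$, then:
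\begin{enumerate}
\item $Y_P$ smooths to the $a$-fold cyclic cover of $X$ branched along any given smooth anticanonical hypersurface;
\item $Y_P$ is unobstructed, so its smoothing is unique up to deformation.
\end{enumerate}
Statements (1) and (2) also hold for the Gonciulea--Lakshmibai degeneration of any minuscule variety $X$ of Fano index $a$.
\end{thm}

The condition holds for all Grassmannians, with $a=n$, and for all complete flag varieties, with $a=2$. It first fails for $\Fl(1,2;4)$.

The existence of the smoothing has little to do with the Gelfand--Cetlin degeneration. An $a$-th root of the anticanonical class of a $d$-dimensional toric variety determines a subgroup $G_a\cong(\ZZ/a\ZZ)^{d-1}$ of the torus. For the varieties studied in \cite{CDK}, $G=G_a$ with $a$ the Fano index.

\begin{thm}[Theorem \ref{thm:exist}, Corollary \ref{cor:exist}]\label{thm:intro2}
Let $X$ be a Fano manifold of index divisible by $a$, let $Z\subset X$ be a smooth anticanonical divisor, and let $X_0$ be any $\QQ$-Gorenstein toric Fano degeneration of $X$. Then $X_0/G_a$ smooths to the $a$-fold cyclic cover of $X$ branched along $Z$.

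In particular, as $X_P$ runs over all normal toric Gr\"obner degenerations of $\Gr(n,r)$ in its Pl\"ucker embedding, the varieties $Y_P$ smooth to one and the same Fano manifold.
\end{thm}

The theorem of \cite{CDK} also extends in its original form, but that form cannot be made flat with special fibre $Y_P$.

\begin{thm}[Theorems \ref{thm:quotient} and \ref{thm:noquotient}]\label{thm:intro3}
Let $X_P$ be a Gorenstein Fano toric Gr\"obner degeneration of a rational homogeneous space $X$. Then $Y_P$ is the reduction of a fibre of a family with general fibre $X/H$, where $H$ is the intersection of $G$ with a maximal torus of $\Aut X$.

Suppose that $X=\Gr(n,r)$ in its Pl\"ucker embedding, with $2\le r\le n-2$. Then the general fibre of a flat deformation of $Y_P$ is never $X/H_{n,r}$. If $n\ge5$, it is never a quotient of $X$ by a finite group.
\end{thm}

The paper \cite{CDK} goes on to propose a pencil in a blow-up of $\Gr(n,r)/H_{n,r}$ as a mirror to Calabi--Yau hypersurfaces in $\Gr(n,r)$. Salerno, Whitcher and Yu \cite{SWY} showed that this proposal fails for $r=2$ and $n=4,5$. With the flat family one gets a different statement: the Eguchi--Hori--Xiong mirror \cite{EHX} is birational to a degeneration of the Calabi--Yau hypersurface itself (Corollary \ref{cor:ehx}).

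Our methods have two close predecessors. Altmann and van Straten \cite{AvS} proved that the anticanonical cones over toric varieties of flag quivers are unobstructed. We need a similar vanishing for a different cone, and derive it from Altmann's formula for $T^2$ \cite{Alt}. Petracci \cite{Pet} showed that a bundle of $A_m$-singularities obstructs smoothing if its sheaf $\cT^1$ has no sections. We use a relative version of his criterion.

Two limits should be noted. When $G\ne G_a$, we decide whether $Y_P$ is smoothable only for Gelfand--Cetlin degenerations. Uniqueness is proved only in the cases listed in Theorem \ref{thm:intro1}.

\section*{Overview of results}

\subsection*{High index and cyclic covers}
The quotient of a toric variety $X_0$ by the full $a$-torsion of its torus is again $X_0$. The group $G_a$ has index $a$ in the $a$-torsion, so $X_0/G_a$ is an $a$-fold cover of $X_0$. It is the cyclic cover branched along the toric boundary, and we smooth it by deforming $X_0$ and its boundary together. For the Gelfand--Cetlin degeneration of $\Gr(4,2)$, for instance,
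\[ Y_P=\{p_{13}p_{24}=p_{14}p_{23},\ \ w^4=p_{12}p_{23}p_{34}p_{14}\}\subset\PP^6 . \]
This complete intersection has anticanonical degree $8$, whereas $\Gr(4,2)/H_{4,2}$ has anticanonical degree $16$.

\subsection*{Uniqueness}
Write $-K_{X_P}=aL$, and let $A$ be the section ring of $L$. The obstructions to deforming the cyclic cover lie in the graded pieces of $T^2(A)$ of degrees $0,-1,\dots,1-a$. The monomials of $A$ are flows on the ladder quiver. We show that these pieces vanish by using real flows that split in half at each vertex.

\subsection*{The remaining flag varieties}
If $a_i<a_{i+1}$, then an open subset of $Y_P$ is finite and flat over a bundle of $A_{m-1}$-singularities, where $m=a_{i+1}/\gcd(a_i,a_{i+1})$. A single linear relation, read off from the ladder diagram, prevents these singularities from being deformed away.

\section*{Plan of the paper}
In \S\ref{sec:lattices} we identify $X_0/G_a$ as a cyclic cover. In \S\ref{sec:GC} we describe Gelfand--Cetlin degenerations by flows and compute their primitive duals. In \S\ref{sec:smoothing} we construct the smoothing and prove that it is unique, and in \S\ref{sec:nonsmooth} we show that there is none in the remaining cases. Finite quotients of homogeneous spaces are treated in \S\ref{sec:quotients}, and the Eguchi--Hori--Xiong mirror in \S\ref{sec:ehx}. We work over $\CC$, and toric varieties are normal.

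\section{Lattices and cyclic covers}\label{sec:lattices}

\subsection{Primitive duals}
Let $M$ and $N$ be dual lattices of rank $d$, let $T=\Hom(M,\CC^*)$, and let $P\subset N_\RR$ be reflexive. Write $\overline M\subset M$ for the sublattice generated by the vertices of $P^\vee$, and $\overline N\supset N$ for its dual. Then $Q^\vee$ is the polytope $P$ regarded in $\overline N$. So $Y_P$ has the same fan as $X_P$, its character lattice is $\overline M$, and
\[ G=\Hom(M/\overline M,\CC^*)\subset T . \]

\subsection{Toric varieties of high index}
Let $X_0$ be a projective toric variety with torus $T$ and primitive ray generators $u_\rho$. Let $L=\sum c_\rho D_\rho$ be a Weil divisor with $aL\sim-K_{X_0}$. There is a unique $h\in M$ such that
\begin{equation}\label{eq:h}
\langle h,u_\rho\rangle+ac_\rho=1\quad\text{for all }\rho .
\end{equation}
The character $\chi^h$ is a section $\sigma$ of $\cO(aL)$ whose divisor is the toric boundary.

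\begin{mydef}
Set $M_a=aM+\ZZ h$ and $G_a=\Hom(M/M_a,\CC^*)\subset T$.
\end{mydef}

These depend only on the class of $L$. By \eqref{eq:h}, $h$ has order $a$ in $M/aM$, so $G_a\cong(\ZZ/a\ZZ)^{d-1}$. The next lemma is essentially in \cite[\S1]{CDK}.

\begin{lem}\label{lem:GGa}
Suppose that $X_0=X_P$ and that $L$ is Cartier, with polytope $\Delta$. Then $\overline M\subset M_a$. If the differences of the vertices of $\Delta$ generate $M$, then $G=G_a$.
\end{lem}
\begin{proof}
The polytope $\Delta$ is a lattice polytope, and $P^\vee=a\Delta-h$ by \eqref{eq:h}.
\end{proof}

For a Weil divisor $L$ on a normal variety $X$ and a section $s$ of $\cO(aL)$, the associated \emph{cyclic cover} is
\[ X[\sqrt[a]{s}\,]=\Spec_X\bigoplus_{j=0}^{a-1}\cO(-jL)\,w^j,\qquad w^a=s . \]

\begin{prop}\label{prop:cover}
There is an isomorphism $X_0/G_a\cong X_0[\sqrt[a]{\sigma}\,]$.
\end{prop}
\begin{proof}
The quotient $X_0/G_a$ has the fan of $X_0$ and character lattice $M_a$. Dividing by $a$ preserves all cones, so we may replace $M_a$ by $M+\ZZ\,h/a$. Each element of this lattice is uniquely $\mu+jh/a$ with $\mu\in M$ and $0\le j<a$. By \eqref{eq:h},
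\[ \langle\mu+jh/a,u_\rho\rangle=\langle\mu,u_\rho\rangle-jc_\rho+j/a . \]
This is non-negative exactly when $\langle\mu,u_\rho\rangle\ge jc_\rho$. So over each toric chart $U$ of $X_0$ the coordinate ring is $\bigoplus_j\Gamma(U,\cO(-jL))\,w^j$, with $w=\chi^{h/a}$.
\end{proof}

Suppose that $L$ is Cartier and ample, and let $A=\bigoplus_kH^0(X_0,kL)$. By the Hurwitz formula, the anticanonical bundle of the cover is the pullback of $L$. The anticanonical ring of $X_0/G_a$ is therefore
\begin{equation}\label{eq:S}
S=A[w]/(w^a-\sigma),\qquad \deg w=1,
\end{equation}
and its anticanonical degree is $aL^d$.

\section{Gelfand--Cetlin degenerations and flows}\label{sec:GC}

\subsection{Flows on quivers}
The following class of quivers covers both flag varieties and minuscule varieties.

\begin{mydef}\label{def:admissible}
Let $\Gamma$ be a finite acyclic quiver with one source $s_0$ and with sinks $s_1,\dots,s_l$. Call the other vertices \emph{nodes}, and let $a_i$ be the number of arrows into $s_i$. We say that $\Gamma$ is \emph{admissible} if every node has two incoming and two outgoing arrows, any two nodes are joined by at most one arrow, and $a_i\ge2$ for all $i$. The set of four arrows at a node $v$ is denoted $\square_v$.
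\end{mydef}

A \emph{flow} is a real function on the arrows whose inflow equals its outflow at each node. Its \emph{degree} is the vector of inflows at the sinks. Let $M=H_1(\Gamma,\ZZ)$ be the lattice of integer flows of degree zero, and let $u_e$ denote evaluation on the arrow $e$. For $\mathbf c\in\ZZ_{>0}^l$, let $\Delta(\mathbf c)$ be the polytope of non-negative flows of degree $\mathbf c$.

A set $\tau$ of arrows is \emph{closed} if, at each node, it contains both incoming arrows exactly when it contains both outgoing arrows. A closed set is \emph{proper} if it omits an arrow into each sink. Single arrows are proper, and the sets $\square_v$ are closed. We record some standard facts.

\begin{lem}\label{lem:flows}
Let $\Gamma$ be admissible.
\begin{enumerate}
\item The closed sets are the zero sets of non-negative flows. The proper sets are the zero sets of points of $\Delta(\mathbf c)$.
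\item The vertices of $\Delta(\mathbf c)$ are the flows $\sum c_i\pi_i$, where $\pi_i$ is a path from $s_0$ to $s_i$ and the union of the $\pi_i$ is a tree.
\item If $\tau$ is proper, the image of $M$ in $\ZZ^\tau$ consists of all integer vectors that satisfy the conservation law at each node $v$ with $\square_v\subset\tau$. These laws are linearly independent.
\end{enumerate}
\end{lem}
\begin{proof}
Zero sets of non-negative flows are closed, by conservation. Conversely, the complement of a closed set is a union of paths from the source to sinks. If the set is proper, these paths reach every sink, and can be given positive weights of total degree $\mathbf c$. This gives (1). A point of $\Delta(\mathbf c)$ is a vertex exactly when its support contains no unoriented cycle, which gives (2).

The image of $M$ in $\ZZ^\tau$ is the cycle lattice of the graph obtained by contracting all other arrows, so it is saturated. Each linear relation among the $u_e$ on $M$ is
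\begin{equation}\label{eq:relation}
\sum_e(\gamma_{t(e)}-\gamma_{s(e)})\,u_e=0
\end{equation}
for a unique function $\gamma$ on the vertices with $\gamma_{s_0}=0$; here $e$ runs from $s(e)$ to $t(e)$. If the relation involves only arrows of $\tau$, then $\gamma$ vanishes along all paths from $s_0$ that avoid $\tau$. So $\gamma$ is supported on the nodes with $\square_v\subset\tau$, which gives (3).
\end{proof}

Thus all the polytopes $\Delta(\mathbf c)$ have the same normal fan. Its primitive ray generators are the $u_e$, and its cones correspond to proper sets. A cone is smooth unless it contains some $\square_v$, which spans a three-dimensional cone over a square.

The constant flow $\mathbf 1$ has degree $\mathbf a=(a_1,\dots,a_l)$. So the convex hull $P$ of the $u_e$ is reflexive, with
\[ P^\vee=\Delta(\mathbf a)-\mathbf 1 . \]
We write $L$ for the ample line bundle on $X_P$ given by $\Delta(1,\dots,1)$. If every $a_i$ equals $a$, then $-K_{X_P}=aL$.

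\subsection{Ladder diagrams}
The \emph{ladder diagram} of $\Fl(n_1,\dots,n_l;n)$ is the union of the rectangles
\[ \Lambda_i=[0,n-n_i]\times[0,n_i],\qquad 1\le i\le l, \]
divided into unit boxes, with edges pointing up or to the right. Contract the edges on the coordinate axes to a point $s_0$. For each $i$, contract to a point $s_i$ the edges that join lattice points of
\[ \Sigma_i=\{(n-n_i,y):n_{i-1}<y\le n_i\}\cup\{(x,n_i):n-n_{i+1}<x\le n-n_i\}. \]
The result is the \emph{ladder quiver}. It is admissible, and $s_i$ has $a_i=n_{i+1}-n_{i-1}$ incoming arrows. The boundaries $\partial b$ of the boxes $b$ form a basis of $M$.

By Gonciulea--Lakshmibai \cite{GL} and Batyrev--Ciocan-Fontanine--Kim--van Straten \cite{BCKS}, the flag variety in its Pl\"ucker embedding has a Gr\"obner degeneration to the polarised toric variety $(X_P,L)$ of this quiver. This is the \emph{Gelfand--Cetlin degeneration}.

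\begin{eg}\label{eg:minuscule}
A minuscule variety has a Gr\"obner degeneration to the toric variety of the order polytope of its minuscule poset \cite{GL}. By the classification in \cite{Pro}, the Hasse diagram of this poset is a subgraph of the square grid whose bounded faces are unit squares. Adjoin a least and a greatest element. Form the dual quiver, whose vertices are the squares and the two regions to the left and right, and whose arrows cross the edges from left to right. This quiver is admissible with one sink, and $\Delta(1)$ is the order polytope.
\end{eg}

\subsection{The primitive dual}
For a box $b$ of the ladder diagram, put
\[ g_b=\gcd\{a_i: b\subset\Lambda_i\}. \]

\begin{prop}\label{prop:Mbar}
For the Gelfand--Cetlin degeneration and any vertex $m_0$ of $P^\vee$,
\[ \overline M=\ZZ m_0+\bigoplus_b\ZZ\,g_b\,\partial b . \]
In particular, if every $a_i$ equals $a$ then $G=G_a$.
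\end{prop}
\begin{proof}
We show that the differences of vertices of $\Delta(\mathbf a)$ generate $\bigoplus_b\ZZ\,g_b\,\partial b$. The differences of paths from $s_0$ to $s_i$ generate the span of the $\partial b$ with $b\subset\Lambda_i$. By Lemma \ref{lem:flows}(2), this gives one inclusion.

For the other, fix $i$. For $j<i$ let $\pi_j$ follow the bottom and right sides of $\Lambda_j$, and for $j>i$ let $\pi_j$ follow the left and top sides of $\Lambda_j$. These paths meet $\Lambda_i$ and each other only on the axes. So $\sum_ja_j\pi_j$ is a vertex for every choice of $\pi_i$. Varying $\pi_i$ produces $a_i\,\partial b$ for all $b\subset\Lambda_i$.

The last statement follows because then $m_0\equiv-h \pmod{aM}$.
\end{proof}

\section{Smoothing}\label{sec:smoothing}

\subsection{Existence}
A \emph{toric degeneration} of a Fano manifold $X$ is a flat projective family $f\colon\cX\to C$ over a smooth connected curve, with points $0,1\in C$, such that the fibre $X_0$ is toric, all other fibres are smooth, $X_1=X$, and $-K_\cX$ is $\QQ$-Cartier and $f$-ample.

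Suppose that $a$ divides the index of $X$. The Picard groups of the smooth fibres form a local system of torsion-free groups. So the anticanonical class of the geometric generic fibre has a unique $a$-th root. This root is Galois invariant, hence defined over $\CC(C)$ by Tsen's theorem. Let $\cL$ be the closure in $\cX$ of a divisor representing it. All fibres are integral, so $a\cL+K_\cX$ is linearly equivalent to a combination of fibres. After replacing $C$ by an affine neighbourhood of $\{0,1\}$, we have $a\cL\sim-K_\cX$. The restriction $L_0$ of $\cL$ to $X_0$ satisfies $aL_0\sim-K_{X_0}$, and we use it to define $G_a$.

\begin{thm}\label{thm:exist}
Let $Z\subset X$ be a smooth anticanonical divisor. Then $X_0/G_a$ smooths to the $a$-fold cyclic cover of $X$ branched along $Z$.
\end{thm}
\begin{proof}
The variety $X_0$ is klt, so $\cX$ is klt by inversion of adjunction \cite[Theorem 5.50]{KM}. Since $\cL$ is $\QQ$-Cartier, the sheaves $\cO(j\cL)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}. They are flat over $C$. The restriction of $\cO(j\cL)$ to $X_0$ is Cohen--Macaulay and agrees with $\cO(jL_0)$ on the smooth locus, so it equals $\cO(jL_0)$.

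By Kawamata--Viehweg vanishing, $H^1(X_t,\cO(-K_{X_t}))=0$ for all $t$. Hence $f_*\cO(a\cL)$ is a vector bundle that commutes with base change. As $C$ is affine, there is a section $s$ of $\cO(a\cL)$ that restricts to $\sigma$ on $X_0$ and to an equation of $Z$ on $X_1$.

The cover $\cX[\sqrt[a]{s}\,]$ is flat and projective over $C$. Its fibre over $0$ is $X_0/G_a$, by Proposition \ref{prop:cover}. Its fibre over $1$ is the cover branched along $Z$. This is smooth, so the general fibre is smooth too.
\end{proof}

\begin{mydef}\label{def:groebner}
Let $X$ be a rational homogeneous space and $T_X$ a maximal torus of $\Aut X$. Embed $X$ equivariantly in a projective space on which $T_X$ acts through the diagonal torus $\mathbb T$. A \emph{toric Gr\"obner degeneration} of $X$ is a flat limit $X_0=\lim_{t\to0}\lambda(t)X$, for a one-parameter subgroup $\lambda$ of $\mathbb T$, which is normal and is the closure of a coset of a subtorus $T\subset\mathbb T$.
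\end{mydef}

The stabiliser of $X_0$ in $\mathbb T$ is $T$. So $T$ contains $T_X$ and the image of $\lambda$.

\begin{cor}\label{cor:exist}
Let $X_P$ be either
\begin{enumerate}
\item the Gelfand--Cetlin degeneration of a flag variety $X$ with $a_1=\dots=a_l=a$, or
\item any toric Gr\"obner degeneration of a minuscule variety $X$ of index $a$ in its minimal embedding.
\end{enumerate}
Then $G=G_a$, and $Y_P$ smooths to the $a$-fold cyclic cover of $X$ branched along any smooth anticanonical hypersurface.
\end{cor}
\begin{proof}
In both cases the total space $\cX\to\mathbb A^1$ is normal. We have $-K_\cX\sim\cO(a)$ away from the integral principal divisor $X_0$, and hence everywhere. So $\cX$ is a toric degeneration in the above sense, $X_0$ is indeed of the form $X_P$, and $L_0=\cO(1)$. By Theorem \ref{thm:exist} it remains to show that $G=G_a$.

In case (1) this is Proposition \ref{prop:Mbar}. In case (2), the polytope $\Delta$ of $L_0$ is the convex hull of the $T$-weights of the coordinates, and their differences generate $M$. Restriction to $T_X$ takes them bijectively to the weights of a minuscule representation. Each of those is a vertex of the weight polytope. So each $T$-weight is a vertex of $\Delta$, and Lemma \ref{lem:GGa} applies.
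\end{proof}

\subsection{Uniqueness}
We use the following theorem of Altmann \cite[Theorem 3.3 and \S6]{Alt}. Let $A$ be the ring of an affine toric variety with a fixed point, smooth in codimension two, and let $R$ be a character. For a non-zero face $\tau$ of the defining cone, let $V_\tau$ be the complex span of the exponents $\mu$ of monomials of $A$ such that $\langle\mu,u\rangle<\langle R,u\rangle$ for every ray generator $u$ of $\tau$. Then the piece of $T^2(A)$ of weight $-R$ is the middle cohomology of
\begin{equation}\label{eq:altmann}
\bigoplus_{\dim\tau=1}V_\tau^*\longrightarrow\bigoplus_{\dim\tau=2}V_\tau^*\longrightarrow\bigoplus_{\dim\tau=3}V_\tau^* ,
\end{equation}
where the maps are the signed restriction maps.

The next proposition should be compared with \cite{AvS}, which treats anticanonical cones.

\begin{prop}\label{prop:T2}
Let $\Gamma$ be an admissible quiver with every $a_i$ equal to $a$, and let $A=\bigoplus_kH^0(X_P,kL)$. Then $T^2(A)_{-j}=0$ for all $j<a$.
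\end{prop}
\begin{proof}
If $X_P$ is a curve then $A$ is a polynomial ring, so assume $d\ge2$. The character lattice $M'$ of $\Spec A$ consists of the integer flows with degree of the form $(k,\dots,k)$. Put $N'=\Hom(M',\CC)$. The proper faces of the defining cone correspond to proper sets of arrows. By Lemma \ref{lem:flows}(3), $\Spec A$ is smooth in codimension two.

Let $R\in M'$ have degree $(j,\dots,j)$ with $j<a$. Let $\mathcal K$ be the collection of closed sets on which $R$ is positive, including the empty set. As $j<a$, the flow $R$ cannot be positive on all $a$ arrows into a sink. So every member of $\mathcal K$ is proper, and is a face of the cone. Clearly $V_\tau=0$ for faces outside $\mathcal K$. For $\tau\in\mathcal K$, let $D_\tau\subset N'$ be the span of the $u_e$ with $e\in\tau$ and $R(e)=1$.

\begin{claim}
If $\tau\in\mathcal K$ and $1\le\dim\tau\le3$, then $V_\tau^*=N'/D_\tau$.
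\end{claim}
\begin{proof}[Proof of Claim]
We may add to any $\mu$ a large non-negative flow with zero set $\tau$. So $V_\tau$ is spanned by all $\mu\in M'$ with $0\le\mu(e)<R(e)$ for $e\in\tau$. If $\tau$ is smooth, the claim follows at once.

Otherwise $\tau=\square_v$. If an incoming arrow and an outgoing arrow at $v$ both have $R\ge2$, then by Lemma \ref{lem:flows}(3) the indicator function of this pair is the restriction of such a $\mu$. By conservation, some incoming arrow has $R\ge2$ if and only if some outgoing arrow does. So these indicator functions span all functions on $\square_v$ that satisfy the conservation law and vanish where $R=1$.
\end{proof}

For $\theta\in\mathcal K$, let $\mathsf C^\bullet(\theta)$ be the cellular cochain complex with one copy of $\CC$ in degree $\dim\tau$ for each $\tau\in\mathcal K$ containing $\theta$. Let $\mathsf E^\bullet$ be the complex with a summand $N'/D_\tau$ in degree $\dim\tau$ for each $\tau\in\mathcal K$. By \eqref{eq:altmann} we must show that $H^2(\mathsf E^\bullet)=0$. Consider the sequence
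\begin{equation}\label{eq:resolution}
0\to\bigoplus_v\mathsf C^\bullet(\square_v)\to\bigoplus_e\mathsf C^\bullet(\{e\})\to\mathsf C^\bullet(\varnothing)\otimes N'\to\mathsf E^\bullet\to0 .
\end{equation}
Here $e$ runs over arrows with $R(e)=1$, and $v$ over nodes with $R=1$ on all of $\square_v$. The first map is given by the conservation laws and the second by the $u_e$.

\begin{claim}
The sequence \eqref{eq:resolution} is exact.
\end{claim}
\begin{proof}[Proof of Claim]
Fix $\tau\in\mathcal K$. In view of Lemma \ref{lem:flows}(3), only exactness at the second term needs proof. A relation among the $u_e$ with $e\in\tau$ has the form \eqref{eq:relation}, with $\gamma$ supported on nodes such that $\square_v\subset\tau$. Suppose that it involves only arrows with $R=1$. We must show that $R=1$ on $\square_v$ whenever $\gamma_v\ne0$.

We use induction along the acyclic quiver. Let $e$ be an arrow into $v$. If $\gamma_{s(e)}=0$ then $e$ occurs in the relation, so $R(e)=1$. If $\gamma_{s(e)}\ne0$ then $R(e)=1$ by induction. Thus the inflow of $R$ at $v$ is $2$. Both outgoing arrows lie in $\tau$, where $R$ is a positive integer, so they also have $R=1$.
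\end{proof}

\begin{claim}\label{claim:acyclic}
Each complex $\mathsf C^\bullet(\theta)$ in \eqref{eq:resolution} has no cohomology outside degree $\dim\theta$.
\end{claim}
\begin{proof}[Proof of Claim]
We first find a real flow $\phi$ with $\phi=1$ on $\theta$ and $0\le\phi<1$ elsewhere. For $\theta=\varnothing$ take $\phi=0$. Otherwise put one unit on each arrow of $\theta$, and extend forwards and backwards, splitting equally at each further node. The forward and backward parts are disjoint because $\Gamma$ is acyclic. If $\theta=\{e\}$, every other arrow carries at most $1/2$. If $\theta=\square_v$, every other node is joined to $v$ by at most one arrow. By induction it therefore receives less than $2$, and passes on less than $1$ along each arrow.

Put $R'=R-\phi$. This flow vanishes on $\theta$. Since $R$ is integral, for $e\notin\theta$ we have $R'(e)>0$ if and only if $R(e)>0$.

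Let $\mathcal C$ be the dual of the cone of all non-negative flows. Its faces are the closed sets, and by Lemma \ref{lem:flows}(3) the members of $\mathcal K$ have the same dimensions in $\mathcal C$ as before. The function $R'$ descends to the pointed cone $\mathcal C/\theta$. The members of $\mathcal K$ that strictly contain $\theta$ correspond to the non-zero faces of $\mathcal C/\theta$ on which $R'$ is positive away from the origin. These in turn correspond to the bounded faces of the pointed polyhedron $(\mathcal C/\theta)\cap\{R'=1\}$. The union of the bounded faces of a pointed polyhedron is contractible or empty. Up to a shift, $\mathsf C^\bullet(\theta)$ is its augmented cochain complex, with the augmentation in degree $\dim\theta$.
\end{proof}

The faces $\varnothing$, $\{e\}$ and $\square_v$ have dimensions $0$, $1$ and $3$. By Claim \ref{claim:acyclic},
\[ H^2(\mathsf C^\bullet(\varnothing))=H^3(\mathsf C^\bullet(\{e\}))=H^4(\mathsf C^\bullet(\square_v))=0 . \]
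So \eqref{eq:resolution} gives $H^2(\mathsf E^\bullet)=0$.
\end{proof}

\begin{thm}\label{thm:unobs}
Let $X_P$ be the Gelfand--Cetlin degeneration of a flag variety with $a_1=\dots=a_l=a$, or the degeneration of a minuscule variety in Example \ref{eg:minuscule}. Then $Y_P$ is unobstructed, and all manifolds to which it smooths are deformation equivalent.

For $\Gr(n,r)$ with $n\ge5$, a general deformation of $Y_P$ is a smooth hypersurface
\begin{equation}\label{eq:general}
w^n+f_1w^{n-1}+\dots+f_n=0,\qquad f_i\in H^0(\Gr(n,r),\cO(i)),
\end{equation}
in the projective cone over $\Gr(n,r)$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:exist}, the anticanonical ring of $Y_P$ is the ring $S$ of \eqref{eq:S}. The transitivity sequence of cotangent cohomology for $\CC\to A\to S$ contains
\begin{equation}\label{eq:trans}
T^i(S/A;S)\to T^i(S)\to T^i(A)\otimes_AS .
\end{equation}
Take $i=2$. The left term vanishes, because $S$ is a hypersurface in $A[w]$. The degree zero part of the right term is $\bigoplus_{j=0}^{a-1}T^2(A)_{-j}\,w^j$, which vanishes by Proposition \ref{prop:T2}. So $T^2(S)_0=0$, and graded deformations of $S$ are unobstructed.

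We have $H^i(Y_P,\omega^{-k})=0$ for $i>0$ and $k\ge0$. So the relative anticanonical ring of any deformation of $Y_P$ over an Artin ring is a graded deformation of $S$, and the deformation is its $\Proj$. Hence $Y_P$ is unobstructed.

Non-negative integer flows are sums of paths, so $S$ is generated in degree one. By the same vanishing, the anticanonical image of $Y_P$ is a smooth point of the Hilbert scheme. It therefore lies on a unique component. The general fibre of any smoothing lies on this component, and the smooth members of the component are deformation equivalent.

Finally, the Pl\"ucker algebra of $\Gr(n,r)$ has $T^1=0$ for $n\ge5$ \cite{CI}. Apply \eqref{eq:trans} with $i=1$ to this algebra and to the anticanonical ring of a smooth cyclic cover. Every first-order deformation of the cover then comes from varying its equation. So the family \eqref{eq:general} is complete at the cover, and fills a dense subset of the component.
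\end{proof}

\section{The non-smoothable cases}\label{sec:nonsmooth}

\subsection{A criterion}
Write $\cT^1_U=\mathcal{E}xt^1(\Omega_U,\cO_U)$. When $\pi$ is the identity, the following criterion is the one used by Petracci \cite{Pet}.

\begin{lem}\label{lem:criterion}
Let $Y$ be a projective variety and $V\subset Y$ an open subset. Let $\pi\colon V\to U$ be a finite flat surjection onto a singular variety $U$ that is locally a hypersurface in a smooth variety. If $H^0(V,\pi^*\cT^1_U)=0$, then $Y$ is not smoothable.
\end{lem}
\begin{proof}
Suppose that $\cY$ is a smoothing, and let $t$ be a local parameter on the base at the fibre $Y$. Take an affine open subset $\Spec A\subset U$ with $A=A'/(\Phi)$ and $A'$ smooth. Let $B_k$ be the ring of sections of $\cO_\cY/t^{k+1}$ over its preimage in $V$, and put $B=B_0$. Call a homomorphism $\varphi\colon A\to B_k$ a \emph{$k$-lift} if it reduces to $\pi^*$ modulo $t$.

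Given a $k$-lift $\varphi$, choose $\tilde\varphi\colon A'\to B_{k+1}$ above it. Then $\tilde\varphi(\Phi)$ lies in $t^{k+1}B_{k+1}\cong B$. It represents the usual obstruction
\[ o(\varphi)\in T^1(A)\otimes_AB \]
to extending $\varphi$ to a $(k+1)$-lift. This class is independent of the presentation of $A$ and commutes with localisation. We claim that it is also independent of $\varphi$.

For $\xi\in\Der(A)$ and $\beta\in tB_k$, the formula
\begin{equation}\label{eq:move}
\varphi'(f)=\sum_{s\ge0}\frac{\beta^s}{s!}\,\varphi(\xi^sf)
\end{equation}
defines another $k$-lift. Lift $\beta$ to $B_{k+1}$, and lift $\xi$ to a derivation of $A'$; this derivation preserves $(\Phi)$. The same formula then defines $\tilde\varphi'$. Since $t\,\tilde\varphi(\Phi)=0$, we have $\tilde\varphi'(\Phi)=\tilde\varphi(\Phi)$. So the moves \eqref{eq:move} do not change $o(\varphi)$.

Now suppose that two $k$-lifts agree modulo $t^j$, with $1\le j\le k$. Modulo $t^{j+1}$ they differ by $t^j\delta$ for some $\delta\in\Der(A,B)$. By flatness, $\Der(A,B)=B\otimes_A\Der(A)$. So finitely many moves with $\beta\in t^jB_k$ make them agree modulo $t^{j+1}$. The claim follows by induction on $j$.

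Cover $U$ by affine sets as above. If each has a $k$-lift, then by the claim the obstructions glue to a global section of $\pi^*\cT^1_U$. This section is zero, so each $k$-lift extends. Hence each affine set has a compatible system of lifts for all $k$.

Let $p\in V$ lie over a singular point $q\in U$. The lifts and $t$ define a local homomorphism
\[ \cO_{U\times\mathbb A^1,(q,0)}\to\widehat\cO_{\cY,p}. \]
It is flat modulo $t$, and $t$ is a non-zero-divisor on both sides, so it is faithfully flat. The prime ideal of $\{q\}\times\mathbb A^1$ therefore lies under a prime $\mathfrak P$, and $t\notin\mathfrak P$. Since $\cY\setminus Y$ is smooth near $p$ and $\cO_{\cY,p}$ is excellent, $\widehat\cO_{\cY,p}$ is regular at $\mathfrak P$. Regularity descends along flat local homomorphisms. So $U\times\mathbb A^1$ is regular at the generic point of $\{q\}\times\mathbb A^1$, a contradiction.
\end{proof}

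\subsection{Flag varieties with unequal $a_i$}

\begin{thm}\label{thm:nonsmooth}
Let $X_P$ be the Gelfand--Cetlin degeneration of $\Fl(n_1,\dots,n_l;n)$. If the $a_i$ are not all equal, then $Y_P$ is not smoothable.
\end{thm}
\begin{proof}
Reflecting the ladder diagram in the diagonal reverses the sequence $(a_i)$. So we may assume that $a_i<a_{i+1}$ for some $i$. Put
\[ g=\gcd(a_i,a_{i+1}),\qquad m=a_{i+1}/g\ge2,\qquad (x_0,y_0)=(n-n_{i+1},n_i). \]
Note that $n_{i+2}-n_{i+1}>n_i-n_{i-1}\ge1$. Consider the set of lattice points
\[ \Omega=\{(x,y): x_0-1\le x\le n-n_i,\ n_{i-1}<y\le n_i\}. \]
It consists of $\Sigma_i$ and of nodes. Exactly two arrows leave $\Omega$, namely the vertical arrows $e_1$ and $e_2$ starting at $(x_0,y_0)$ and $(x_0-1,y_0)$. Let $\mathcal R$ be the set of arrows entering $\Omega$. For $\Fl(2,4;7)$ the picture is as follows, with $\Omega$ shaded and $\mathcal R$ in blue.
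\[
\begin{tikzpicture}[scale=0.7]
\fill[gray!25] (1.8,0.8) rectangle (5.2,2.2);
\draw[gray] (0,0) grid (5,2);
\draw[gray] (0,0) grid (3,4);
\foreach \x in {2,3,4,5} \draw[->,very thick,blue] (\x,0)--(\x,1);
\foreach \y in {1,2} \draw[->,very thick,blue] (1,\y)--(2,\y);
\draw[->,very thick,red] (3,2)--(3,3) node[midway,right] {$e_1$};
\draw[->,very thick,red] (2,2)--(2,3) node[midway,left] {$e_2$};
\end{tikzpicture}
\]
For a flow of degree zero, the flow into $\Omega$ equals the flow out. So in $N$ we have
\begin{equation}\label{eq:cut}
\sum_{\rho\in\mathcal R}u_\rho=u_{e_1}+u_{e_2}.
\end{equation}

Let $\rho\in\mathcal R$. No two of $e_1,e_2,\rho$ start at the same node or end at the same node. They do not exhaust the arrows into any sink, since $a_i\ge2$ and $a_{i+1}\ge3$. So they form a proper set, and span a simplicial cone of the fan. Let $V_\rho\subset Y_P$ be the corresponding affine chart.

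\begin{claim}\label{claim:lattice}
The vector $u=\alpha_1u_{e_1}+\alpha_2u_{e_2}+\beta u_\rho$ lies in $\overline N$ if and only if $gm\alpha_1$, $gm\alpha_2$, $g\beta$ and $\alpha_1+\alpha_2+\beta$ are integers.
\end{claim}
\begin{proof}[Proof of Claim]
Apply Proposition \ref{prop:Mbar} with a vertex $m_0$ that takes the value $-1$ on all three generators. Then $u\in\overline N$ if and only if $\alpha_1+\alpha_2+\beta\in\ZZ$ and $g_b\langle\partial b,u\rangle\in\ZZ$ for all boxes $b$.

Name each box by its top right corner. The boxes $b_1=(x_0,y_0+1)$ and $b_2=(x_0-1,y_0+1)$ lie only in $\Lambda_{i+1}$, because $n_{i+2}-n_{i+1}\ge2$. So they have $g_b=gm$. The box $b_1$ borders $e_1$ and $e_2$ but no arrow of $\mathcal R$. The box $b_2$ borders $e_2$ and one arrow $\rho_0\in\mathcal R$. Every other box bordering $e_1$, $e_2$ or $\rho$ is named by a point of $\Omega$. Such a box borders neither $e_1$ nor $e_2$, and has $g_b\in\{a_i,g\}$. It follows that the stated conditions are sufficient.

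Conversely, let $u\in\overline N$. The box named by the head of $\rho$ gives $a_i\beta\in\ZZ$, and gives $g\beta\in\ZZ$ if $\rho=\rho_0$. Then $b_2$ gives $gm\alpha_2\in\ZZ$, and $b_1$ gives $gm\alpha_1\in\ZZ$. Since $\alpha_1+\alpha_2+\beta\in\ZZ$, we get $a_{i+1}\beta\in\ZZ$. Hence $g\beta\in\ZZ$.
\end{proof}

By Claim \ref{claim:lattice}, the image of $\overline M$ in $\ZZ^3$ under $(u_{e_1},u_{e_2},u_\rho)$ is
\[ \{(p_1,p_2,p_3): p_1\equiv p_2 \bmod{gm},\ \ p_1\equiv p_3\bmod g\}. \]
Its non-negative part is generated by
\[ (gm,0,0),\quad(0,gm,0),\quad(g,g,0),\quad(0,0,g),\quad(1,1,1). \]
Split the map from $\overline M$ onto its image, and call the corresponding monomials $z_1,z_2,z_3,z,w$. Then
\[ V_\rho\cong\{z_1z_2=z_3^m,\ \ w^g=z_3z\}\times(\CC^*)^{d-3}. \]

Let $V=\bigcup_{\rho\in\mathcal R}V_\rho$. Let $\pi\colon V\to U$ be the quotient by the $g$-th roots of unity in the one-parameter subgroup $u_{e_1}$. This group scales $w$ and fixes the other coordinates. So $U$ has charts
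\[ \{z_1z_2=z_3^m\}\times\mathbb A^1_z\times(\CC^*)^{d-3}, \]
and $\pi$ is finite and flat, with local basis $1,w,\dots,w^{g-1}$. As $m\ge2$, the variety $U$ is singular.

The sheaf $\pi^*\cT^1_U$ is equivariant for the torus of $Y_P$. On $V_\rho$ it is isomorphic to $\cO/(z_1,z_2,z_3^{m-1})$, with a generator $\epsilon$ that has the weight of $z_3^{-m}$. Over the coordinate ring of $(\CC^*)^{d-3}$ it has the basis
\[ z_3^sw^jz^c\,\epsilon,\qquad 0\le s\le m-2,\quad 0\le j\le g-1,\quad c\ge0 . \]
So the weight $\mu$ of any non-zero homogeneous section on $V_\rho$ satisfies
\begin{equation}\label{eq:signs}
\langle\mu,u_{e_1}\rangle=\langle\mu,u_{e_2}\rangle=g(s-m)+j<0,\qquad\langle\mu,u_\rho\rangle=j+gc\ge0 .
\end{equation}
Moreover $z$ is a non-zero-divisor on this module, and the open set $\{z\ne0\}$ is the same for all $\rho$. Hence a non-zero homogeneous section on $V$ is non-zero on every $V_\rho$. Its weight would satisfy \eqref{eq:signs} for all $\rho\in\mathcal R$, contradicting \eqref{eq:cut}. Thus $H^0(V,\pi^*\cT^1_U)=0$, and Lemma \ref{lem:criterion} applies.
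\end{proof}

This completes the proof of Theorem \ref{thm:intro1}.

\section{Finite quotients of homogeneous spaces}\label{sec:quotients}

\subsection{The quotient family}
As in \cite[\S4]{CDK}, we take the quotient of a $G$-equivariant family. We use a torus orbit in the Hilbert scheme as the base, which avoids any analysis of equations. In the notation of Definition \ref{def:groebner}, let $\kappa$ be the character by which $T_X$ acts on the anticanonical line at a fixed point of $X$.

\begin{thm}\label{thm:quotient}
Let $X_P$ be a Gorenstein Fano toric Gr\"obner degeneration of a rational homogeneous space $X$, and put $H=G\cap T_X$. There is a projective morphism of irreducible varieties with general fibre $X/H$ and with a fibre whose reduction is $Y_P$.

Suppose in addition that $\Aut^0X$ is simple and simply laced, that $X$ has index $a$, and that $-K_{X_P}$ is the $a$-th power of a line bundle. Then
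\[ H=\{t\in T_X: t^a=1,\ \kappa(t)=1\}, \]
independently of the degeneration. For $X=\Gr(n,r)$ this group is $H_{n,r}$.
\end{thm}
\begin{proof}
Let $B$ be the closure of the $T$-orbit of $[X]$ in the Hilbert scheme, and let $\cZ\to B$ be the universal family. The point $[X_P]$ lies in $B$ and is fixed by $T$.

The stabiliser of $[X]$ in $T$ acts faithfully on $X$, since $X$ meets the open $\mathbb T$-orbit. The group $\Aut X$ acts faithfully on its Lie algebra, which is semisimple, since distinct points of $X$ have distinct parabolic subalgebras. An automorphism of a semisimple Lie algebra that fixes a Cartan subalgebra pointwise lies in the corresponding torus. The stabiliser commutes with $T_X$, so it equals $T_X$.

Hence $G/H$ acts freely on the open orbit $T/T_X\subset B$. Over the image of this orbit, the fibres of $\cZ/G\to B/G$ are $(tX)/H\cong X/H$. The fibre over the image of $[X_P]$ is supported on $X_P/G$.

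For the second part, let $\Xi$ be the root lattice, which is the character lattice of $T_X$. Let $\Xi'$ be the image of $\overline M$ under the restriction map $M\to\Xi$, so that $H$ is the annihilator of $\Xi'$. The degeneration is $T_X$-equivariant with Gorenstein Fano fibres. So $H^0(X_P,-K)\cong H^0(X,-K)$ as $T_X$-modules, and $P^\vee$ maps onto the weight polytope of $H^0(X,-K)$. It follows that, up to a common sign, each Weyl conjugate $\kappa'$ of $\kappa$ is the image of a vertex of $P^\vee$.

The vertices of $P^\vee$ are congruent modulo $aM$, so $\Xi'\subset a\Xi+\ZZ\kappa$. Conversely, for each root $\alpha$ the lattice $\Xi'$ contains $\kappa'-s_\alpha\kappa'=\langle\kappa',\alpha^\vee\rangle\alpha$. The Weyl group is transitive on roots. So as $\kappa'$ varies, the greatest common divisor of these coefficients is the divisibility of $\kappa$ in the weight lattice, which is $a$. Thus $\Xi'=a\Xi+\ZZ\kappa$.

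For the Grassmannian, $a=n$ and $\kappa(t)^{\pm1}=(t_1\cdots t_r)^n/(t_1\cdots t_n)^r$, which gives $H_{n,r}$.
\end{proof}

\begin{rem}
At a general point of $X_P$ the group $G$ acts freely, so $\cZ\to\cZ/G$ is \'etale there. The fibre of $B\to B/G$ through the fixed point $[X_P]$ has length at least $[G:H]$. So the special fibre of $\cZ/G\to B/G$ is generically non-reduced unless $G=H$. For the Grassmannian, $[G:H]=n^{(r-1)(n-r-1)}/\gcd(n,r)$.
\end{rem}

\subsection{Flat families}
Changing the family does not remove this multiplicity. For $n\ge5$, neither does changing the group.

\begin{thm}\label{thm:noquotient}
Let $2\le r\le n-2$, and let $X_P$ be a toric Gr\"obner degeneration of $X=\Gr(n,r)$ in its Pl\"ucker embedding. Consider a flat projective family over an irreducible base that has $Y_P$ as a scheme-theoretic fibre. Its general fibre is not $X/H_{n,r}$. If $n\ge5$, its general fibre is not $X/F$ for any finite group $F\subset\Aut X$.
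\end{thm}
\begin{proof}
Suppose that the general fibre is $X/F$, where $F=H_{n,r}$ or $n\ge5$. We may assume that $r\le n/2$. Put $d=r(n-r)$.

We first check that no non-trivial element of $F$ fixes a divisor pointwise. Every component of the fixed locus of a diagonal matrix $t$ contains a torus-fixed point. The eigenvalues on the tangent space there are the ratios $t_\alpha/t_\beta$ with $\alpha\in I$ and $\beta\notin I$, where $I$ and its complement each have at least two elements. If all but at most one of these equal $1$, then $t$ is scalar. This deals with elements of $\mathrm{PGL}_n$. Other automorphisms exist only when $n=2r$, and in that case $r\ge3$. If such an element fixes a divisor, then its square lies in $\mathrm{PGL}_n$ and so is trivial. It is then the map $E\mapsto E^\perp$ for a symmetric or skew form. But the fixed locus of that map has codimension at least $\binom r2\ge3$.

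The fibres near $Y_P$ are Gorenstein, and have the same anticanonical degree $nL^d$ as $Y_P$. The degree of $X/F$ is $n^dL^d/|F|$. Therefore
\[ |F|=n^{d-1}. \]
Since $|H_{n,r}|=n^{n-2}\gcd(n,r)<n^{d-1}$, the first statement follows.

Now let $n\ge5$. Since $X/F$ is Gorenstein and $F$ acts freely in codimension one, stabilisers act trivially on the anticanonical lines. So a diagonal element of $F$ is killed by all Weyl conjugates of $\kappa$. By the proof of Theorem \ref{thm:quotient}, it lies in $H_{n,r}$.

Let $p$ be a prime with $e=v_p(n)\ge1$. A $p$-subgroup of $\mathrm{PGL}_n$ has nilpotent preimage in $\mathrm{SL}_n$, so it consists of monomial matrices in some basis. Applying this to a Sylow subgroup of $F\cap\mathrm{PGL}_n$ gives
\[ e(d-1)\le v_p(|H_{n,r}|)+v_p(n!)+v_p(2). \]
We have $d-n+1=(n-3)+(r-2)(n-r-2)\ge n+r-5$, and so
\[ e(n+r-5)\le v_p(r)+v_p(n!)+v_p(2). \]
If $n$ has an odd prime factor $p$, then $v_p(r)\le r-2$, and we get $n-3\le(n-1)/(p-1)$. This is false for $p=3$, since then $n\ge6$, and it is false for $p\ge5$. Otherwise $n=2^e$ with $e\ge3$, and we get $3(n+r-5)\le n+r-1$, which is also false.
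\end{proof}

\section{The Eguchi--Hori--Xiong mirror as a degeneration}\label{sec:ehx}

Let $X_P$ be the Gelfand--Cetlin degeneration of $\Gr(n,r)$, with $n\ge3$. Here $\sigma$ is the product of the $n$ frozen Pl\"ucker coordinates. The Eguchi--Hori--Xiong superpotential is the Laurent polynomial $W=\sum_e\chi^{u_e}\in\CC[N]$.

Let $m_\lambda\in M$ be the weight of the Pl\"ucker coordinate $p_\lambda$. It is shown in \cite[\S3]{CDK} that there is an isomorphism $N\cong\overline M$ taking the $u_e$ to the vertices $nm_\lambda-h$ of $Q$ indexed by a certain set $\mathcal A(n,r)$ of \emph{arrow partitions}. Put $\ell=\sum_{\lambda\in\mathcal A(n,r)}p_\lambda$. By the proof of Proposition \ref{prop:cover}, $W$ becomes the function $\ell/w$ on the torus of $Y_P$. In the spirit of \cite{Bat,BCKS}, we compactify its fibres as anticanonical divisors.

\begin{cor}\label{cor:ehx}
For general $\psi\in\CC$, the hypersurface
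\[ Z_\psi=\{\ell^n=\psi^n\sigma\}\subset X_P \]
contains $W^{-1}(\psi)$ as a dense open subset. It has canonical singularities and trivial canonical bundle, and it smooths to any smooth Calabi--Yau hypersurface in $\Gr(n,r)$.
\end{cor}
\begin{proof}
The covering map $Y_P\to X_P$ identifies the anticanonical divisor $\{\ell=\psi w\}$ with $Z_\psi$. The toric boundary of $Y_P$ is $\partial=\{w=0\}$. Take a log resolution of $Y_P$ and of the pencil spanned by $\ell$ and $w$. Let $E$ be an exceptional divisor or a fixed component of the pencil. For general $\psi$, the log discrepancies satisfy
\[ a(E;Y_P,Z_\psi)=a(E;Y_P,\partial)+\max(0,-\ord_EW). \]
The first term on the right is non-negative, and vanishes only if $E$ is toric. In that case $\ord_EW<0$, because the origin is interior to the Newton polytope of $W$. So all these log discrepancies are positive.

It follows that the pencil has no fixed component on $Y_P$, so $W^{-1}(\psi)$ is dense in $Z_\psi$. It also follows that $(Y_P,Z_\psi)$ is plt. By adjunction, $Z_\psi$ is normal and klt with trivial canonical bundle, hence canonical. To smooth it, extend $\ell^n-\psi^n\sigma$ to a section of $\cO(n)$ on the Gelfand--Cetlin family, as in the proof of Theorem \ref{thm:exist}, and take its zero locus.
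\end{proof}

For $r=1$ and $n=5$ this is the familiar model $(x_1+\dots+x_5)^5=\psi^5x_1\cdots x_5$ of the mirror quintic as a singular quintic.

\begin{thebibliography}{99}

\bibitem{Alt}
K.~Altmann, \emph{Infinitesimal deformations and obstructions for toric singularities}, J. Pure Appl. Algebra \textbf{119} (1997), 211--235; arXiv:alg-geom/9405008.

\bibitem{AvS}
K.~Altmann and D.~van Straten, \emph{Smoothing of quiver varieties}, Manuscripta Math. \textbf{129} (2009), 211--230; arXiv:math/0607285.

\bibitem{Bat}
V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem{BCKS}
V.~V. Batyrev, I.~Ciocan-Fontanine, B.~Kim, and D.~van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. \textbf{184} (2000), 1--39.

\bibitem{CI}
J.~A. Christophersen and N.~O. Ilten, \emph{Vanishing cotangent cohomology for Pl\"ucker algebras}, arXiv:1409.3432.

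\bibitem{CDK}
T.~Coates, C.~Doran, and E.~Kalashnikov, \emph{Unwinding toric degenerations and mirror symmetry for Grassmannians}, arXiv:2110.07273.

\bibitem{EHX}
T.~Eguchi, K.~Hori, and C.-S. Xiong, \emph{Gravitational quantum cohomology}, Internat. J. Modern Phys. A \textbf{12} (1997), 1743--1782.

\bibitem{GL}
N.~Gonciulea and V.~Lakshmibai, \emph{Degenerations of flag and Schubert varieties to toric varieties}, Transform. Groups \textbf{1} (1996), 215--248.

\bibitem{GP}
B.~R. Greene and M.~R. Plesser, \emph{Duality in Calabi--Yau moduli space}, Nuclear Phys. B \textbf{338} (1990), 15--37.

\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Pet}
A.~Petracci, \emph{Some examples of non-smoothable Gorenstein Fano toric threefolds}, Math. Z. \textbf{295} (2020), 751--760; arXiv:1804.07960.

\bibitem{Pro}
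R.~A. Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. \textbf{5} (1984), 331--350.

\bibitem{SWY}
A.~Salerno, U.~Whitcher, and C.~Yu, \emph{Deformations of highly symmetric Calabi--Yau Grassmannian hypersurfaces}, arXiv:2403.15898.

\end{thebibliography}
\end{document}
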